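\documentclass[onecolumn,fleqn,nobibnotes]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Central exclusive $\chi_{c,b}$ production of all spins to all orders in the field of a saturated target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The central exclusive production of $\chi_J$ quarkonia, $J=0,1,2$, is computed for a dilute projectile colliding with a dense proton or nucleus. The amplitude resums the rescatterings of the spectator partons and of the fusing gluon. For a Gaussian target field it is obtained at finite $N_c$, for any color-singlet projectile and away from the forward direction. Its lowest order is the Durham two-gluon formula, and its higher orders replace the external gap survival factor. In the saturation model with a two-body projectile, the three cross sections are found analytically. Rescattering of the fusing gluon raises the $\chi_0$ rate by up to a factor $2.2$ and lowers $\sigma(\chi_2)/\sigma(\chi_0)$ from $2/3$ to $0.11$. For a three-quark proton we show that, at large saturation scale $Q_s$, the $\chi_0$ and $\chi_2$ rates per unit area both fall as $Q_s^{-6}$. The $J_z=0$ selection rule therefore gives no parametric suppression of the tensor state in this regime.
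\end{abstract}

\maketitle

\section{Introduction}

In central exclusive production (CEP) two hadrons scatter without breaking up and create a color-singlet system, isolated by rapidity gaps. For the $P$-wave quarkonia $\chi_{cJ}$ and $\chi_{bJ}$ the reaction probes gluons of very small $x$ at moderate scales, where saturation may matter. Exclusive $\chi_c$ events were seen by CDF \cite{CDF}. A preliminary LHCb analysis separated the three spins at forward rapidity \cite{LHCb}, where the collision is very asymmetric: $x_1\sim10^{-2}$ and $x_2\sim10^{-5}$.

The standard theory is the two-gluon exchange model \cite{KMR,Yuan}. It was extended to $J=1,2$ in Refs.~\cite{HKRS,PST}, and to light-front wave functions for the $\chi_{c0}$ in Ref.~\cite{BPSS}. Kopp, Gay Ducati and Machado \cite{KGM} inserted the unintegrated gluon distribution (UGD) of the saturation model \cite{GBW} into the forward amplitude. They obtained an analytical rapidity distribution for $J=0$ and a nuclear scaling $\sigma_{pA}\sim A^{4/9}$, while their $J=1,2$ amplitudes vanish. In all these works the production amplitude is linear in the UGD of each hadron. Absorption is supplied by a separate model of soft scattering or, for nuclei, by a Glauber factor \cite{LM,SC3}. In a saturated target, however, each additional exchange is of order one, and the field that produces the meson is also the field that absorbs the projectile.

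Our aim is to treat both effects in one calculation. The main result is the all-order amplitude in Eqs.~(\ref{GY})--(\ref{C}). From it we derive analytical cross sections for all three spins, Eqs.~(\ref{sig0}) and (\ref{ratios}), and the dense limit for a three-quark proton, Eq.~(\ref{dense}). To our knowledge these results are new.

Several ingredients are borrowed. Heavy pair production in a strong field is treated in Refs.~\cite{BGV,KMV}. The conversion $g\to\chi_J$ on the Weizs\"acker--Williams field was given by Boussarie, Hatta, Xiao and Yuan \cite{BHXY}, for a projectile that breaks up. The technique of Gaussian averaging is that of Refs.~\cite{MV,BGV,DMXY,FH}. Absorption at the amplitude level is familiar from the dipole approach to single diffraction \cite{PKP}, and the survival of small configurations is color transparency \cite{CT}. The new element is the requirement that the projectile stay intact, which ties its Wilson lines to the production vertex.

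Section~\ref{sec2} derives the amplitude. Section~\ref{sec3} checks its two-gluon limit and evaluates the cross sections. The last section collects the conclusions and the limitations.

\section{Theoretical Formalism}
\label{sec2}

We consider $p+T\to p+\chi_J+T$ for a meson of mass $M$ and rapidity $y$, with $x_{1,2}=Me^{\pm y}/\sqrt s\ll1$. The target $T$ is an eikonal field of arbitrary strength. Radiation from the projectile is kept at leading order in $\alpha_s$. All vectors below are transverse, $N_c=3$ and $C_F=4/3$.

A Fock state of the projectile has partons at positions $x_k$, with color generators $T_k^a$ and total color zero. We write $\langle\dots\rangle_P$ for the overlap between its initial and final wave functions at impact parameter $b$. Crossing the target multiplies each parton by the Wilson line
\begin{equation}
V_k=P\exp\Big[-i\int_0^1d\xi\,\phi^a(\xi,x_k)T_k^a\Big],
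\end{equation}
where $\xi$ measures the depth. The target stays intact, so the average $\langle\dots\rangle_T$ over $\phi$ is taken in the amplitude. Per unit rapidity, a soft gluon with polarization $i$ is emitted at $z$ with amplitude
\begin{equation}
\frac{\sqrt{\alpha_s}}{\pi}\sum_kT_k^aK^i(z-x_k),\qquad K^i(w)=\frac{w^i}{w^2},\qquad \partial_iK^i=2\pi\delta^2(w).
\label{emit}
\end{equation}

A heavy pair created by this gluon behind the target is a color octet. At this order, only pairs created in front of the target can form the meson. Let the quark carry a fraction $\zeta=1-\bar\zeta$ of the pair momentum, and place the quark and antiquark at $u=z+\bar\zeta r$ and $v=z-\zeta r$. Projecting the pair on the singlet gives
\begin{equation}
{\cal M}_{J\lambda}(b,z)=\Big\langle\sum_k\int d\zeta\,d^2r\,\Phi_{J\lambda}(\zeta,r,z-x_k)\,
\Big\langle V_1\cdots V_nT_k^a\;{\rm tr}\big[t^aV^\dagger(v)V(u)\big]\Big\rangle_T\Big\rangle_P .
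\label{exact}
\end{equation}
Here $\Phi_{J\lambda}$ is the overlap of the emitted pair, including the instantaneous term, with a meson of helicity $\lambda$. It does not depend on the target and is concentrated at $r\lesssim2/M$. We normalize it so that
\begin{equation}
\frac{d\sigma_J}{dy}=\int d^2b\,d^2z\sum_\lambda|{\cal M}_{J\lambda}(b,z)|^2 .
\end{equation}
The Fourier transform $\widetilde{\cal M}$ in $b$ and $z$ gives the distribution in the two hadron recoils, $d\sigma/dy\,d^2p_1d^2p_2=\sum|\widetilde{\cal M}|^2/(2\pi)^4$.

We now expand in $r$, but not in the field. With ${\cal A}_j={\cal A}_j^at^a=iV^\dagger\partial_jV$ evaluated at $z$, Taylor's formula gives
\begin{equation}
V^\dagger(v)V(u)=1-ir^j{\cal A}_j-\frac i2(\bar\zeta-\zeta)r^jr^l\partial_l{\cal A}_j-\frac12(r\cdot{\cal A})^2+O(r^3).
\end{equation}
For a $C$-even meson, $\Phi$ is odd under $(\zeta,r)\to(\bar\zeta,-r)$. The term $(r\cdot{\cal A})^2$ is even and drops out. The vertex therefore contains only ${\cal A}_j$ and the symmetric part of $\partial_l{\cal A}_j$, with coefficients that are moments of $\Phi$. In a weak field ${\cal A}_j$ is a gradient, and these two quantities can take arbitrary values at a point. Hence the two-gluon vertices fix the coefficients for any field strength.

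Those vertices are given, for nonrelativistic quarkonia, in Eqs.~(3.9)--(3.11) of Ref.~\cite{HKRS}. For gluon transverse momenta $q_{1,2}\ll M$, and up to phases and a common factor, they are
\begin{equation}
V_0=q_1\cdot q_2,\qquad
V_{2,\pm2}=\frac2{\sqrt3}(e_\pm^*\cdot q_1)(e_\pm^*\cdot q_2),\qquad
V_{1,\pm1}=\sqrt{\frac23}\,\frac{e_\pm^{*i}\epsilon^{ij}}{M}\big(q_1^2q_2^j-q_2^2q_1^j\big),
\end{equation}
with $e_\pm=(1,\pm i)/\sqrt2$. The relative weights agree with Eq.~(39) of Ref.~\cite{BHXY}. The factor $q_1^i/q_1^2$ becomes $K^i$ and $q_2^j$ becomes ${\cal A}_j$. Thus, with $C_k^j(z)=\langle V_1\cdots V_nT_k^a{\cal A}^a_j(z)\rangle_T$ and
\begin{equation}
G^{ij}=\Big\langle\sum_kK^i(z-x_k)\,C_k^j\Big\rangle_P,\qquad
Y^j=\Big\langle\sum_k\big[2\pi\delta^2(z-x_k)\,C_k^j-K^j(z-x_k)\,\partial_lC_k^l\big]\Big\rangle_P,
\label{GY}
\end{equation}
the amplitudes are
\begin{equation}
{\cal M}_0=\eta\,G^{ii},\qquad
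{\cal M}_{2,\pm2}=\frac{2\eta}{\sqrt3}\,e_\pm^{*i}e_\pm^{*j}G^{ij},\qquad
{\cal M}_{1,\pm1}=\sqrt{\frac23}\,\frac{\eta}{M}\,e_\pm^{*i}\epsilon^{ij}Y^j,\qquad
\eta^2=\frac{\Gamma_{gg}}{2\pi^2M^3}.
\label{amp}
\end{equation}
Here $\Gamma_{gg}=96\alpha_s^2|R_P'(0)|^2/M^4$ is the two-gluon width of the $\chi_0$. The other helicities and the higher terms in $r$ change each cross section at relative order $Q^2/M^2$, where $Q$ is the larger of $Q_s$ and the inverse projectile size.

The constant $\eta$ follows from inclusive production. Write the $g\to\chi_0$ conversion amplitude as $h{\cal A}_i^a$, so that $\eta=\sqrt{\alpha_s}\,h/\pi$ by Eq.~(\ref{emit}). Averaging over the 16 gluon states gives $\sigma=(h^2/16)\int d^2z\,{\cal A}_i^a{\cal A}_i^a$, and the target gluon density is $xg=\int d^2z\,{\cal A}_i^a{\cal A}_i^a/(4\pi^2\alpha_s)$. Comparison with the collinear formula $\sigma=\pi^2\Gamma_{gg}\,xg/(8M^3)$ yields $\alpha_sh^2=\Gamma_{gg}/(2M^3)$.

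It remains to compute $C_k^j$. We take a Gaussian field \cite{MV} with any transverse profile,
\begin{equation}
\langle\phi^a(\xi,x)\phi^c(\xi',x')\rangle_T=\delta^{ac}\delta(\xi-\xi')L(x,x'),\qquad
D(x,x')=\tfrac12L(x,x)+\tfrac12L(x',x')-L(x,x').
\end{equation}
The dipole $S$ matrix is then $e^{-C_FD}$. Different slices of the target are independent. Averaging one slice multiplies a set of Wilson lines by $1-\frac12\sum_{k,l}T_k\cdot T_l\,L(x_k,x_l)\,d\xi$. On singlets $\sum_kT_k=0$, and this factor equals $1-H\,d\xi$ with
\begin{equation}
H=-\sum_{k<l}T_k\cdot T_l\,D(x_k,x_l).
\end{equation}
Let $H_g$ be the same operator for the projectile partons together with a gluon at $z$.

Differentiating the Wilson line gives ${\cal A}_j^a=\int_0^1d\xi\,\partial_j\phi^c(\xi,z)W^{ca}(\xi)$, where $W(\xi)$ is the adjoint line at $z$ from depth $0$ to $\xi$. The slices before $\xi$ therefore produce $e^{-\xi H_g}$, and the slices after it produce $e^{-(1-\xi)H}$. The explicit field $\partial_j\phi^c$ must be contracted within its own slice. Its contraction with $W$ is proportional to $f^{ccd}=0$. Its contraction with the projectile gives $-i\sum_lT_l^c\,\partial_jL(z,x_l)$, which equals $i\sum_lT_l^c\,\partial_jD(z,x_l)$ next to the final singlet. Define the map ${\cal T}_k|s\rangle=\sum_aT_k^a|s\rangle\otimes|a\rangle$, which adds the gluon to a singlet $|s\rangle$. Then
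\begin{equation}
\boxed{\;C_k^j=i\sum_l\partial_jD(z,x_l)\int_0^1d\xi\;e^{-(1-\xi)H}\,{\cal T}_l^\dagger\,e^{-\xi H_g}\,{\cal T}_k\;}
\label{C}
\end{equation}
For each Fock state, $H$ and $H_g$ are finite Hermitian matrices. Between eigenstates with eigenvalues $E$ and $E_g$, the $\xi$ integral is $(e^{-E}-e^{-E_g})/(E_g-E)$. The only target input is the dipole $S$ matrix. No prescription for an off-diagonal UGD and no survival factor is needed.

Two cases will be used. For a triplet and an antitriplet (a meson, or a quark and a pointlike diquark), both singlet spaces are one-dimensional. Writing $D_{zk}=D(z,x_k)$ and $D_{kl}=D(x_k,x_l)$,
\begin{equation}
C_1^j=-C_2^j=iC_F\,\partial_j(D_{z1}-D_{z2})\,\frac{e^{-H}-e^{-H_g}}{H_g-H},\qquad
H=\tfrac43D_{12},\qquad H_g=\tfrac32(D_{z1}+D_{z2})-\tfrac16D_{12}.
\label{two}
\end{equation}

For three quarks, $T_k\cdot T_l=-C_F/2$ on the singlet when $k\ne l$. Hence ${\cal T}_k|s\rangle=\sqrt{C_F}\,n_k$, where the $n_k$ are unit vectors at $120^\circ$ in a two-dimensional color space. Let $\{k,l,m\}=\{1,2,3\}$. The color exchange of quarks $k$ and $l$ acts in this space as the reflection $\Pi_m=1-2n_mn_m^T$, and $T_k\cdot T_l=\Pi_m/2-1/6$. From $(T_k+T_l)^2=(T_m+T_g)^2$ one finds $T_m\cdot T_g=\Pi_m/2-1$. Therefore
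\begin{equation}
H=\tfrac23\sum_{k<l}D_{kl},\qquad
H_g=\sum_m\Big[\big(n_mn_m^T-\tfrac13\big)D_{kl}+\big(n_mn_m^T+\tfrac12\big)D_{zm}\Big].
\label{three}
\end{equation}

\section{Results and discussions}
\label{sec3}

\subsection{Two-gluon limit and unintegrated gluon distributions}

At first order in $D$, Eq.~(\ref{C}) becomes $C_k^j=i\sum_lT_l\cdot T_k\,\partial_jD(z,x_l)$. This is the Durham diagram: parton $k$ emits the fusing gluon and parton $l$ absorbs the screening gluon. For a target of finite size, an integration by parts gives $\int d^2z\,G^{ii}=4\pi i\langle H\rangle_P$. The two UGDs, ${\cal F}=\partial\,xg/\partial\ln q^2$, satisfy
\begin{equation}
{\cal F}_1(q)=\frac{\alpha_s}{\pi}\Big\langle\sum_{k,l}T_k\cdot T_l\,e^{iq\cdot(x_k-x_l)}\Big\rangle_P,\qquad
2C_F\int d^2b\,D(b+r,b)=\frac{4\pi\alpha_s}{3}\int\frac{d^2q}{q^4}\,{\cal F}_2(q)\,(1-e^{iq\cdot r}).
\end{equation}
It follows that $\int d^2b\,\langle H\rangle_P=\pi^3I/4$, where $I=\int dq^2\,{\cal F}_1{\cal F}_2/q^4$. The forward amplitude is then $\widetilde{\cal M}_0=i\pi^4\eta I$. With the usual factor $e^{-B(p_1^2+p_2^2)}$ in the cross section,
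\begin{equation}
\frac{d\sigma_0}{dy}=\frac{\pi^4\Gamma_{gg}}{32B^2M^3}\,I^2=\frac{3\pi^4\alpha_s^2|R_P'(0)|^2}{B^2M^7}\,I^2 .
\end{equation}
This coincides, normalization included, with the result of Eqs.~(3.1) and (3.14) of Ref.~\cite{HKRS}. It is an independent check, since $\eta$ was fixed from inclusive production. The prefactors printed in Refs.~\cite{Yuan} and \cite{KGM} are $4$ and $1/3$ times this value.

\subsection{Differential cross section}

We now use the saturation model \cite{GBW} for a locally uniform target,
\begin{equation}
D(x,x')=\gamma\,(x-x')^2,\qquad\gamma=\frac{Q_s^2}{4C_F}=\frac{3Q_s^2}{16},\qquad Q_s=Q_s(x_2,b).
\label{gbw}
\end{equation}
Consider first a two-body projectile with equal momentum shares. Its constituents sit at $b\pm x$ with probability density $P(x)=(\beta/\pi)e^{-\beta x^2}$. Define
\begin{equation}
w=z-b,\qquad\Lambda=\beta+Q_s^2,\qquad\kappa=\frac{9Q_s^2}{16\Lambda},\qquad\ell=-\ln(1-\kappa),\qquad\tau=\Lambda w^2 .
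\end{equation}
Equation~(\ref{two}) gives $H=Q_s^2x^2$, $H_g-H=3\gamma(w^2-x^2)$ and $\partial_j(D_{z1}-D_{z2})=-4\gamma x^j$. Restoring the $\xi$ integral and setting $\mu=\kappa\xi$ and $c=(1-\mu)\Lambda$, we have
\begin{equation}
P(x)\,C_1^j=-\frac{16i\beta\Lambda}{9\pi}\,x^j\int_0^\kappa d\mu\;e^{-\mu\tau-cx^2}.
\end{equation}
By Gauss's law, $\int d^2x\,e^{-cx^2}K^i(w-x)=(\pi/c)K^i(w)(1-e^{-cw^2})$. An extra factor $x^j$ acts on this convolution as $-\partial_j/(2c)$. The two constituents contribute equally, so
\begin{equation}
G^{ij}=\frac{16i\beta\Lambda}{9}\int_0^\kappa d\mu\,e^{-\mu\tau}U^{ij},\qquad
Y^j=\frac{16i\beta\Lambda}{9}\int_0^\kappa d\mu\,e^{-\mu\tau}\big(\partial_iU^{ij}+2\mu\Lambda\,U^{jl}w^l\big),
\end{equation}
where, with $\Delta^{ij}=2w^iw^j/w^2-\delta^{ij}$,
\begin{equation}
U^{ij}=\frac{\partial_j\big[K^i(1-e^{-cw^2})\big]}{c^2}
=\frac{e^{-cw^2}}{c}\,\delta^{ij}+\Big[\frac{e^{-cw^2}}{c}-\frac{1-e^{-cw^2}}{c^2w^2}\Big]\Delta^{ij},\qquad
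\partial_iU^{ij}=-4w^je^{-cw^2}.
\end{equation}
Now write $(e^{-\mu\tau}-e^{-\tau})/\tau=\int_\mu^1d\nu\,e^{-\nu\tau}$ and integrate over $\mu$. The result is
\begin{equation}
G^{ij}=\frac{16i\beta}{9}\big[F_0(\tau)\,\delta^{ij}-F_2(\tau)\,\Delta^{ij}\big],\qquad
Y^j=-\frac{32i\beta\Lambda}{9}\,w^jF_1(\tau),
\end{equation}
with $\bar\nu=\min(\nu,\kappa)$ and
\begin{align}
F_0&=\ell\,e^{-\tau},\nonumber\\
F_1&=(4\kappa-2\ell)\,e^{-\tau}+\int_0^1d\nu\Big[\frac{\bar\nu}{1-\bar\nu}+\ln(1-\bar\nu)\Big]e^{-\nu\tau},\label{F}\\
F_2&=-\ell\,e^{-\tau}+\int_0^1d\nu\,\frac{\bar\nu}{1-\bar\nu}\,e^{-\nu\tau}.\nonumber
\end{align}
Summing Eq.~(\ref{amp}) over helicities gives
\begin{equation}
\frac{d\sigma_{\{0,\,1,\,2\}}}{dy\,d^2b\,d^2w}=\Big(\frac{16\beta\eta}{9}\Big)^2
\Big\{4F_0^2,\;\;\frac{8\Lambda}{3M^2}\,\tau F_1^2,\;\;\frac83F_2^2\Big\}.
\label{diff}
\end{equation}
The scalar amplitude is exactly Gaussian, so its recoil distribution is $e^{-p^2/2\Lambda}$. The slope equals $B=1/(2\beta)$ for a dilute target and decreases with $Q_s$, because smaller configurations survive.

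\subsection{Integrated cross section}

Integrating Eq.~(\ref{diff}) with $d^2w=\pi\,d\tau/\Lambda$, we obtain
\begin{equation}
\frac{d\sigma_0}{dy\,d^2b}=\frac{256}{81\pi}\,\frac{\Gamma_{gg}}{M^3}\,\frac{\beta^2}{\beta+Q_s^2}\,
\ln^2\frac{\beta+Q_s^2}{\beta+\frac7{16}Q_s^2},
\label{sig0}
\end{equation}
\begin{equation}
\frac{\sigma_1}{\sigma_0}=\frac{4N_1}{3\ell^2}\,\frac{\Lambda}{M^2},\qquad
\frac{\sigma_2}{\sigma_0}=\frac{4N_2}{3\ell^2},\qquad
N_1=\int_0^\infty\tau F_1^2\,d\tau,\qquad N_2=\int_0^\infty F_2^2\,d\tau .
\label{ratios}
\end{equation}
The scalar rate grows as $Q_s^4$ at first, peaks near $Q_s^2=2.6\,\beta$, and then falls as $Q_s^{-2}$. Dividing it by its lowest order in $Q_s^2$ gives the survival factor of the model,
\begin{equation}
S_0^2=\Big(\frac\beta\Lambda\Big)^3\Big(\frac\ell\kappa\Big)^2 .
\end{equation}

Suppose instead that only the spectators were absorbed, configuration by configuration. This is the replacement $H_g\to H$, or $\mu=0$ in the integrands above. It gives $F_0=\kappa e^{-\tau}$ and $F_2=\kappa[(1-e^{-\tau})/\tau-e^{-\tau}]$, so that $N_2=\kappa^2/2$. One would find $S_0^2=(\beta/\Lambda)^3$ and $\sigma_2/\sigma_0=2/3$ for every $Q_s$. The factor $(\ell/\kappa)^2$, which rises from $1$ to $2.16$, is thus due to the fusing gluon. It exceeds one because $H_g<H$ for $|w|<|x|$: a gluon lying between the constituents makes the system more transparent.

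The same effect lowers the tensor fraction monotonically. To see this, write
\begin{equation}
\frac{F_2}{\ell}=e^{-\tau}\int_0^\kappa\frac{d\mu}{(1-\mu)\,\ell}\;\varphi\big((1-\mu)\tau\big),\qquad
\varphi(s)=\frac{e^s-1-s}{s}.
\end{equation}
This is a normalized average over $[0,\kappa]$ of a positive decreasing function of $\mu$, so it decreases with $\kappa$ at every $\tau$. Hence $\sigma_2/\sigma_0$ decreases from $2/3$ to its positive value at $\kappa=9/16$.

Equation~(\ref{F}) has the form $F_J=\int d\rho_J(\nu)\,e^{-\nu\tau}$. Therefore $N_1=\iint d\rho_1d\rho_1/(\nu+\nu')^2$ and $N_2=\iint d\rho_2d\rho_2/(\nu+\nu')$. The range $\nu>\kappa$ is elementary, and Simpson's rule with four intervals on $[0,\kappa]$ gives the values in Table~\ref{tab}.

\begin{table}[h]
\caption{Spin ratios for the two-body projectile in the saturation model.}
\label{tab}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
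Target & $\kappa$ & $N_1$ & $N_2$ & $(M^2/\Lambda)\,\sigma_1/\sigma_0$ & $\sigma_2/\sigma_0$\\
\hline
$Q_s^2\ll\beta$ & $\to0$ & $\kappa^2$ & $\kappa^2/2$ & $4/3$ & $2/3$\\
$Q_s^2=8\beta$ & $1/2$ & $0.206$ & $0.049$ & $0.57$ & $0.14$\\
$Q_s^2\gg\beta$ & $9/16$ & $0.243$ & $0.058$ & $0.47$ & $0.11$\\
\hline
\end{tabular}
\end{table}

As an illustration we use the inputs of Ref.~\cite{KGM}: $B=4$ GeV$^{-2}$ (so $\beta=0.125$ GeV$^2$), $\alpha_s=0.335$, $|R_P'(0)|^2=0.075$ GeV$^5$ and $M=3.414$ GeV. The target area is $13.7$ mb, half of the saturated dipole cross section, and $Q_s^2=1$ GeV$^2$ at $x_2=4.2\times10^{-5}$ \cite{GS}. This corresponds to $y\simeq2.5$ at $7$ TeV. With no further survival factor, Eqs.~(\ref{sig0}) and (\ref{ratios}) give
\begin{equation}
\frac{d\sigma(\chi_{c0})}{dy}\simeq14\ {\rm nb},\qquad\frac{\sigma_1}{\sigma_0}\simeq0.055,\qquad\frac{\sigma_2}{\sigma_0}\simeq0.14 .
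\end{equation}
We compare with the cross sections quoted in Ref.~\cite{KGM}, removing radiative branching fractions of $1.4\%$, $34\%$ and $19\%$. The LHCb values correspond to $\sigma_1/\sigma_0=0.07\pm0.05$ and $\sigma_2/\sigma_0=0.22\pm0.15$, if the errors are treated as uncorrelated. The SuperCHIC values correspond to $0.03$ and $0.02$.

This comparison shows only that the orders of magnitude are sensible. A proton is not a uniform target, and a diquark is not pointlike. Equation~(\ref{gbw}) also lacks the hard gluon tail, which favors $J_z=0$, and corrections in $\Lambda/M^2$ are sizable for charm.

\subsection{Three-quark proton in the dense limit}

We now drop the diquark assumption. Take three quarks with equal momentum shares, at positions $x_m$ measured from their centroid $b$. Write $x_m=\sqrt{2/3}\,X^Tn_m$, where $X$ is the $2\times2$ matrix of Jacobi coordinates and $X^2\equiv{\rm tr}\,XX^T=\sum_mx_m^2$. Let the density $P(X)$ be any bounded continuous function with $P(0)>0$. We show that Eqs.~(\ref{amp}), (\ref{C}) and (\ref{gbw}) imply, for large $Q_s$,
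\begin{equation}
\frac{d\sigma_{0,2}}{dy\,d^2b}=\big[c_{0,2}+o(1)\big]\,\frac{\eta^2P(0)^2}{Q_s^6},\qquad
\frac{\sigma_1}{\sigma_0}=O\Big(\frac{Q_s^2}{M^2}\Big),
\label{dense}
\end{equation}
where $c_0$ and $c_2$ are finite, strictly positive numbers that do not depend on $P$. Physically this describes the window $1/R_p\ll Q_s\ll M$, with $R_p$ the proton radius.

We first bound $H_g$ from below. One has $(x_k-x_l)^2=2X^2-3x_m^2$, $\sum_mn_mn_m^T=3/2$ and $\sum_mx_m^2\,n_mn_m^T=(X^2+2XX^T)/4$. Equation~(\ref{three}) becomes
\begin{equation}
H=2\gamma X^2,\qquad H_g=\gamma\Big[2X^2+3w^2-XX^T-2\sum_m(w\cdot x_m)\,n_mn_m^T\Big].
\end{equation}
The last term is traceless, with norm $[\frac32\sum_m(w\cdot x_m)^2]^{1/2}\le\sqrt{3/2}\,|w||X|\le X^2/2+3w^2/4$. Since $XX^T\le X^2$,
\begin{equation}
H_g\ge\gamma\big(\tfrac12X^2+\tfrac94w^2\big).
\label{pos}
\end{equation}

Next we take the limit. From Eq.~(\ref{C}),
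\begin{equation}
G^{ij}(w)=-2iC_F\gamma\int d^4X\,P(X)\sum_{k,l}K^i(w-x_k)\,x_l^j\int_0^1d\xi\,e^{-(1-\xi)H}\,n_l^Te^{-\xi H_g}n_k .
\label{G3}
\end{equation}
Rescaling lengths gives $G(w)=\gamma^{-1}\hat G_\gamma(\sqrt\gamma\,w)$, where $\hat G_\gamma$ is Eq.~(\ref{G3}) with $\gamma=1$ and density $P(X/\sqrt\gamma)$. By Eq.~(\ref{pos}), its $X$ integrand is bounded, uniformly in $\gamma$, by a constant times
\begin{equation}
|X|\,e^{-X^2/2}\,\min(1,w^{-2})\sum_k|w-x_k|^{-1}.
\end{equation}
The integral of this bound over $X$ is $O((1+|w|)^{-3})$, which is square integrable in $w$. By dominated convergence, $\hat G_\gamma\to P(0)\hat G$ in $L^2$, where $\hat G$ is Eq.~(\ref{G3}) with $\gamma=P=1$. The rescaling then gives the power $\gamma^{-3}\propto Q_s^{-6}$ with finite coefficients. The same argument applies to $Y^j$, using $\|\partial e^{-\xi H_g}\|\le\xi\|\partial H_g\|\,\|e^{-\xi H_g}\|$. Its extra derivative supplies one more factor of $\gamma$ in the cross section.

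Finally we show that neither coefficient vanishes. At $w=0$ one has $H_g-H=-XX^T$, and
\begin{equation}
\hat G^{ii}(0)=3iC_F\int d^4X\,e^{-2X^2}\int_0^1d\xi\sum_k\frac{x_k^T\,e^{\xi X^TX}\,x_k}{x_k^2}.
\end{equation}
The integrand is positive and $\hat G$ is continuous, so $c_0>0$. At large $w$ the $\xi$ integral of the exponentials tends to $e^{-H}/(3w^2)$, while $\sum_kK^i(w-x_k)\,n_k\simeq w^{-2}\Delta^{im}\sum_kx_k^mn_k$. Also $\sum_{k,l}x_k^mx_l^j\,n_k\cdot n_l=\frac32(X^TX)^{mj}$, whose angular average is $\frac34X^2\delta^{mj}$. Hence
\begin{equation}
\hat G^{ij}(w)\simeq-\frac{iC_F}{2}\,\frac{\Delta^{ij}}{w^4}\int d^4X\,X^2e^{-2X^2}.
\end{equation}
This tail is a nonzero helicity-two amplitude, so $c_2>0$. This completes the derivation of Eq.~(\ref{dense}).

The ratio $\sigma_2/\sigma_0$ thus tends to a nonzero constant, which we have not evaluated. The two-gluon estimate is instead $\langle p_\perp^2\rangle^2/\langle Q_\perp^2\rangle^2$ \cite{HKRS}. With a fixed slope and a loop momentum $Q_\perp\sim Q_s$, it would fall as $Q_s^{-4}$. That estimate fails here because the surviving proton configurations have size $1/Q_s$, so the recoil $p_\perp$ grows together with $Q_\perp$.

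\subsection{Nuclear dependence}

These laws give a scaling estimate for $pA$ collisions. Let $f(Q_s^2)=d\sigma_0/dy\,d^2b$, and take $Q_s^2(b)$ proportional to the nuclear thickness. In the interior $Q_s^2\propto A^{1/3}$ over an area proportional to $A^{2/3}$. This region contributes as $A^{1/3}$ for a two-body projectile and as $A^{-1/3}$ for three quarks. It is suppressed by a power, not exponentially as with a Glauber factor.

In the surface layer $Q_s^2\propto e^{-b/d}$, where $d$ is the skin thickness. The layer contributes $2\pi R_Ad\int_0^\infty f(Q^2)\,dQ^2/Q^2\propto A^{1/3}$, and the integral converges at both ends. The total therefore scales as $A^{1/3}$, in agreement with Ref.~\cite{SC3} and more slowly than the $A^{4/9}$ of Ref.~\cite{KGM}. The surface coefficient is only indicative, since $d$ is comparable to the proton size. A precise value requires Eq.~(\ref{C}) with a nonuniform $D$.

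\section{Summary}

We have derived the CEP amplitudes of $\chi_0$, $\chi_1$ and $\chi_2$ to all orders in the target field. For a Gaussian target, production and absorption are both fixed by the dipole $S$ matrix through Eq.~(\ref{C}), whose first term is the two-gluon model. In the saturation model, a two-body projectile gives analytical rates for all three spins. Rescattering of the fusing gluon changes them by factors of order one that depend on the spin, so it cannot be absorbed into a common survival factor. For a three-quark proton, the scalar and tensor rates obey the same power law in the dense limit.

The calculation is at leading order in the projectile. It omits the Sudakov logarithms $\alpha_s\ln^2(M/Q)$ and the evolution in $\alpha_s\ln(1/x_1)$, and the explicit formulas keep only the leading power of $1/M$. These corrections are needed for precision predictions: the Sudakov logarithms mainly for $\chi_b$, and the power corrections mainly for $\chi_c$. Nucleus--nucleus collisions and the prompt $V+\gamma$ channel are not covered.

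\end{document}
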